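# Lanterns from point pushing: a short proof of the Baykur–Korkmaz–Simone geography theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur, Korkmaz and Simone proved that every pair $(\chi_h,c_1^2)=(a,b)$ with $a\ge 3$ and $0<b\le 2a$ is realized by a minimal, simply connected, non-spin symplectic Lefschetz fibration of genus $a-1$, obtained by rational blowdowns from a homotopy elliptic surface. Their proof rests on a long computation that refactors the hyperelliptic relation. We give a proof that needs no such computation. We glue two copies of the standard hyperelliptic fibration by a point-pushing map, and the required lanterns appear because the hyperelliptic word is a palindrome. The same argument extends the range of $b$ from $2a$ to $\frac{24}{7}a-O(1)$.

## 1. Introduction

For a closed symplectic 4-manifold with Euler characteristic $e$ and signature $\sigma$, put $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$. Minimal complex surfaces of general type satisfy the Noether inequality $c_1^2\ge 2\chi_h-6$.

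### Previous results

Gompf [G1] showed that minimal symplectic 4-manifolds can violate this inequality. Fintushel and Stern found Lefschetz fibrations at some of the lattice points below the Noether line; see the account in [BKS, §3]. Baykur, Korkmaz and Simone filled the whole region.

**Theorem** ([BKS, Theorem 1]). *For every $a\ge3$ there is a minimal symplectic Lefschetz fibration $(Z_a,f_a)$ of genus $a-1$ on a homotopy $E(a)$ with the following property. For $0<b\le 2a$, rationally blowing down $b$ spheres of square $-4$ in its fibers gives a minimal, simply connected, non-spin symplectic Lefschetz fibration of genus $a-1$ with $\chi_h=a$ and $c_1^2=b$.*

To my knowledge, theirs is the only proof so far. Related constructions use lantern substitutions in fiber sums to obtain fibrations of small slope [Mo, CK]. Akhmedov and Sakallı [AS] recently blew down $(-4)$-spheres in other fiber sums. Their symplectic spheres are sections, and the manifolds in their main theorem have $c_1^2>2\chi_h$.

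### The result

For $a\ge3$ put $g=a-1$ and
$$m(a)=\max\{\min(8h,6k)\;:\;h,k\ge1,\ h+k=g\}.$$

**Theorem 1.** *For every $a\ge 3$ there is a symplectic Lefschetz fibration $(Z_a,f_a)$ of genus $g=a-1$ with the following properties.*

1. *It is a twisted fiber sum of two copies of the hyperelliptic fibration on $\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}{}^2$. The manifold $Z_a$ is minimal and homeomorphic to $E(a)$. Its fibers contain $m(a)$ disjoint symplectic $(-4)$-spheres.*
2. *For $0<b\le m(a)$, rationally blowing down $b$ of these spheres gives a minimal, simply connected, non-spin symplectic Lefschetz fibration $(Z_{a,b},f_{a,b})$ of genus $g$ with $\chi_h=a$ and $c_1^2=b$.*

This contains the theorem of [BKS], because $m(a)\ge 2a=2g+2$. Indeed, take $h=\lfloor g/2\rfloor$. Then $6k\ge 3g\ge 2g+2$. Also $8h\ge 4g-4\ge 2g+2$ if $g\ge3$, and $8h=8>2g+2$ if $g=2$.

The same inequalities give $m(a)>2a$ for every $a\ge5$. Taking $k=\lfloor 4g/7\rfloor$ instead gives
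$$m(a)\ge 6\lfloor 4g/7\rfloor=\tfrac{24}{7}a-O(1).$$

### What is new

The general scheme is that of [BKS]: take a twisted fiber sum of two hyperelliptic fibrations and perform lantern substitutions. Our arguments for minimality and for the non-spin property are also theirs. The real problem is to find enough lanterns.

In [BKS] all the lanterns lie on the same four curves. The hyperelliptic word must therefore be refactored to contain $t_1^{2g+2}t_3^{2g+2}$, although each twist occurs in it only four times. This is their Lemma 4, proved by a long sequence of braid manipulations.

We leave the word as it is and choose the gluing map to suit it. View the fiber as two surfaces of comparable genus joined by a tube with waist $\delta$. Let $\phi$ drag each foot of the tube once across every vanishing cycle on its side. For each such cycle $c$, the curves $c$, $\phi(c)$ and $\delta$ bound a pair of pants. Any pair of pants on the left and any pair of pants on the right then form a lantern.

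This removes three parts of the original proof.

- There is no refactoring lemma. The braid relation is never used.
- One short argument gives $\pi_1=1$ for all $b$. In [BKS] the endpoint $b=2a$ needs a separate argument, which is only sketched.
- Since $\phi$ acts trivially on homology, $Z_a$ has the same parity as $E(a)$. We need neither sections nor a spin criterion for monodromy factorizations.

The gluing map that defines $Z_a$ in [BKS] is not unique. Ours is a different gluing of the same two fibrations, and we do not claim that the resulting manifolds are diffeomorphic. The exotic $\mathbb{CP}^2\#5\overline{\mathbb{CP}}{}^2$ of [BKS] is an independent result that we do not discuss.

## 2. Standard facts

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. A *word* is a finite sequence of right-handed Dehn twists $t_v$ about essential simple closed curves $v\subset\Sigma$. For a mapping class $\psi$, the word $V^\psi$ is obtained from $V$ by replacing each letter $t_v$ by $\psi t_v\psi^{-1}=t_{\psi(v)}$.

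Hurwitz equivalence $\sim$ is generated by the moves
$$UV\sim V^{U}\,U \tag{1}$$
on adjacent subwords, where the exponent stands for the product of the letters of $U$. We call this move *sliding $V$ to the left*. It does not change the letters of $U$. If the curves of $U$ are disjoint from those of $V$, it just interchanges $U$ and $V$.

We use the following general facts.

**(A) Lefschetz fibrations** [GS, Chapter 8]. A word whose product is $1$ determines a relatively minimal genus-$g$ Lefschetz fibration $Y\to S^2$, which depends only on its Hurwitz class. The group $\pi_1(Y)$ is a quotient of $\pi_1(\Sigma)/N$, where $N$ is the normal closure of the curves of the word. Hurwitz moves do not change $N$, since $t_u(v)$ becomes freely homotopic to $v$ when a disk is attached along $u$.

The critical points of consecutive letters with disjoint curves may be placed in a single fiber. Whether or not this is done, $Y$ has a symplectic form that is symplectic on all components of all fibers [G2].

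**(B) The hyperelliptic word** [GS, §§7.3, 8.4]. Let $c_1,\dots,c_{2g+1}$ be the standard chain on $\Sigma$: consecutive curves meet transversally once, and the others are disjoint. Put $t_i=t_{c_i}$. The word
$$W=(t_1t_2\cdots t_{2g+1}\,t_{2g+1}\cdots t_2t_1)^2$$
has product $1$ and defines the hyperelliptic fibration on $X=\mathbb{CP}^2\#(4g+5)\overline{\mathbb{CP}}{}^2$. The word $WW^\phi$ defines the fiber sum of two copies of $X$, twisted by $\phi$. The untwisted sum is the simply connected elliptic surface $E(g+1)$, with $e=12(g+1)$ and $\sigma=-8(g+1)$.

**(C) Lantern substitution.** Let $\Lambda\subset\Sigma$ be a four-holed sphere with essential boundary curves $p,p',q,q'$. Let $\delta$ cut $\Lambda$ into pairs of pants bounded by $p,p',\delta$ and by $q,q',\delta$. The lantern relation [FM, §5.1] reads
$$t_pt_{p'}t_qt_{q'}=t_\delta t_yt_z .$$
Here $y$ and $z$ lie in $\Lambda$. The curve $y$ cuts $\Lambda$ into two pairs of pants, each bounded by $y$, one of $p,p'$, and one of $q,q'$.

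Suppose the left side occurs in a word with product $1$, and place its four critical points in one fiber. Then $\Lambda$ collapses to a sphere of square $-4$ in that fiber. Replacing the left side by the right side changes the total space by the rational blowdown of this sphere [EG, Theorem 3.1]. This lowers $e$ by $1$ and raises $\sigma$ by $1$.

**(D) Minimality.** A closed symplectic 4-manifold contains a smooth $(-1)$-sphere if and only if it contains a symplectic one (Taubes, Li; see [Li]). So minimality does not depend on the symplectic form.

A fiber sum of two relatively minimal genus-$g$ Lefschetz fibrations, each having a critical point, is minimal [U]. The rational blowdown of a symplectic $(-4)$-sphere is the symplectic sum with $\mathbb{CP}^2$ along a conic [G1]. It is minimal if the original manifold is minimal [D, §1].

## 3. The gluing map

Let $S$ be a compact connected oriented surface with one boundary component. Two nonseparating simple closed curves in $S$ form a *pants pair* if, after isotopy, they are disjoint and bound a pair of pants together with $\partial S$. The two curves are allowed to be isotopic, as happens in genus one. Diffeomorphisms of $S$ take pants pairs to pants pairs.

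**Lemma 2.** *Let $u_1,\dots,u_n$ be pairwise transverse simple closed curves in the interior of $S$ whose union has connected complement. Then there is a diffeomorphism $\phi$ of $S$, equal to the identity near $\partial S$ and acting trivially on $H_1(S)$, such that $(u_i,\phi(u_i))$ is a pants pair for every $i$.*

*Proof.* Cap $S$ with a disk centered at a point $o$, obtaining a closed surface $\widehat S$. Since the complement of the curves is connected, there is a loop $\gamma$ based at $o$ that meets each $u_i$ exactly once, transversally. The loop need not be simple.

Let $\phi$ be Birman's point-pushing map along $\gamma$. This is the end of an isotopy of $\widehat S$ that starts at the identity and drags $o$ along $\gamma$. Up to isotopy fixing $o$, it depends only on $\gamma$ [FM, §4.2]. Choose a representative that is the identity near the capping disk, and restrict it to $S$. It acts trivially on $H_1(S)=H_1(\widehat S)$.

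Fix $u=u_i$. Choose a collar $u\times[-3,3]$ of $u=u\times\{0\}$ that $\gamma$ meets in a single vertical arc, traversed upward. Cut $\gamma$ into three paths at its points $o_-$ and $o_+$ of heights $-1$ and $1$. Up to isotopy fixing $o$ we have $\phi=\phi_3\phi_2\phi_1$, where $\phi_j$ drags the point along the $j$-th path.

The first and third paths miss $u$, so we may take $\phi_1$ and $\phi_3$ to fix $u$ pointwise. For $\phi_2$ take a vertical slide in the collar that moves $u\times[-1,0]$ up by $2$. Then the annulus $\phi_3(u\times[0,2])$ is bounded by $u$ and $\phi_3\phi_2\phi_1(u)$, and its interior contains $\phi_3(o_+)=o$. Removing a small disk around $o$ gives the required pair of pants. ∎

Now fix $h,k\ge1$ with $h+k=g$. Deleting $c_{2h+1}$ from the standard chain leaves two disjoint chains:
$$\text{the left chain } c_1,\dots,c_{2h},\qquad \text{the right chain } c_{2h+2},\dots,c_{2g+1}.$$
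They have lengths $2h$ and $2k$. Their regular neighborhoods therefore have genera $h$ and $k$ and one boundary component each, and the rest of $\Sigma$ is an annulus. Thus
$$\Sigma=S_L\cup_\delta S_R ,$$
where $\delta$ is a separating curve and $S_L$, $S_R$ are regular neighborhoods of the two chains. On each side, the chain has connected complement and normally generates the fundamental group.

Apply Lemma 2 to the left chain in $S_L$ and to the right chain in $S_R$. The two maps fit together to a diffeomorphism $\phi$ of $\Sigma$. It preserves $S_L$ and $S_R$, and it acts trivially on $H_1(\Sigma)=H_1(S_L)\oplus H_1(S_R)$.

## 4. The lanterns

Call a word $t_vt_{v'}$ a *left block* if $(v,v')$ is a pants pair in $S_L$, and a *right block* if it is a pants pair in $S_R$. Given one block of each kind, the two pairs of pants lie on opposite sides of $\delta$, so their union is a four-holed sphere. Hence **any left block followed by any right block is the left side of a lantern relation as in (C).**

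**Lemma 3.** *Let $m=\min(8h,6k)$. There are left blocks $P_j$, right blocks $Q_j$ and words $D,D'$ such that*
$$WW^\phi\sim D\,(P_1Q_1)\cdots(P_mQ_m)\,D', \tag{2}$$
*and $D'$ contains the twist about every curve of the right chain.*

*Proof.* Slide the four letters $t_{2h+1}$ of $W$, and the four corresponding letters of $W^\phi$, to the far left. They form the word $D$, and all other letters are unchanged. Each of these other letters is supported in $S_L$ or in $S_R$. Letters on different sides commute, so
$$WW^\phi\sim D\cdot LL^\phi\cdot RR^\phi,$$
where
$$L=(t_1\cdots t_{2h}\,t_{2h}\cdots t_1)^2,\qquad R=(t_{2h+2}\cdots t_{2g+1}\,t_{2g+1}\cdots t_{2h+2})^2 .$$
The words $L$ and $R$ are palindromes of lengths $8h$ and $8k$.

Write $L=x_1\cdots x_{8h}$, and put $M_j=x_1\cdots x_j\,x_j^\phi\cdots x_1^\phi$. Since $L$ is a palindrome, $LL^\phi=M_{8h}$. Sliding the two middle letters of $M_j$ to the left gives
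$$M_j\sim (x_jx_j^\phi)^{x_1\cdots x_{j-1}}\;M_{j-1}.$$
By the choice of $\phi$, the word $x_jx_j^\phi$ is a left block. Its conjugate is also a left block, because $x_1\cdots x_{j-1}$ is supported in $S_L$. After $8h$ such steps, $LL^\phi$ has become a product of $8h$ left blocks.

Do the same with $RR^\phi$, but stop after $6k$ steps. This gives $6k$ right blocks, followed by a word that begins with the first $2k$ letters of $R$. These letters are $t_{2h+2},\dots,t_{2g+1}$.

Left blocks commute with right blocks, so we can interleave the first $m$ of each kind. Everything after them forms $D'$. ∎

## 5. Proof of Theorem 1

Choose $h$ and $k$ so that $m=m(a)$. Let $(Z_a,f_a)$ be the twisted fiber sum defined by (2), with the four critical points of each $P_jQ_j$ placed in one fiber. By (A) and (C), it is a symplectic Lefschetz fibration with $m$ symplectic $(-4)$-spheres in distinct fibers.

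Write $P_j=t_{p_j}t_{p_j'}$ and $Q_j=t_{q_j}t_{q_j'}$. For $0\le b\le m$, make the lantern substitutions
$$P_jQ_j\longmapsto t_\delta t_{y_j}t_{z_j}\qquad(1\le j\le b)$$
in (2). By (A), the new word defines a symplectic Lefschetz fibration $(Z_{a,b},f_{a,b})$ of genus $g$, with $Z_{a,0}=Z_a$. By (C), $Z_{a,b}$ is the rational blowdown of $Z_a$ along the first $b$ spheres.

**Simple connectivity.** Say that a curve *dies* if it lies in the normal subgroup of $\pi_1(\Sigma)$ generated by the curves of the new word.

The right chain dies, because its twists occur in $D'$. Hence every closed curve in $S_R$ dies, including all $q_j$ and $q_j'$. For $j\le b$, each of $p_j,p_j'$ bounds a pair of pants together with $y_j$ and one of $q_j,q_j'$. The latter two curves die, so $p_j$ and $p_j'$ die as well.

Thus every curve removed by the substitutions dies, and so every curve on the right side of (2) dies. By Hurwitz invariance, so does every $c_i$. The $c_i$ normally generate $\pi_1(\Sigma)$, so $\pi_1(Z_{a,b})=1$ by (A).

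**The homeomorphism type of $Z_a$.** By (B), both $Z_a$ and $E(a)$ are unions of two copies of the complement of a fiber neighborhood in $X$. The two gluings along $\Sigma\times S^1$ differ by $\phi\times\mathrm{id}$. Additivity of the Euler characteristic and the signature gives $e(Z_a)=12a$ and $\sigma(Z_a)=-8a$.

Spin structures on $\Sigma\times S^1$ are products, and those on $\Sigma$ correspond naturally to quadratic forms on $H_1(\Sigma;\mathbb Z/2)$ [J]. Since $\phi$ acts trivially on homology, $\phi\times\mathrm{id}$ preserves every spin structure on $\Sigma\times S^1$. So spin structures on the two halves match under one gluing exactly when they match under the other. Hence $Z_a$ is spin if and only if $E(a)$ is.

The two simply connected manifolds therefore have indefinite intersection forms of the same rank, signature and parity. Such forms are isomorphic, so $Z_a$ is homeomorphic to $E(a)$ by Freedman's theorem [Fr].

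**Characteristic numbers.** By (C), $e(Z_{a,b})=12a-b$ and $\sigma(Z_{a,b})=-8a+b$. Therefore $\chi_h(Z_{a,b})=a$ and $c_1^2(Z_{a,b})=b$.

**Non-spin.** If $b>0$, the separating curve $\delta$ is a vanishing cycle of $f_{a,b}$. Its singular fiber has two components meeting once, and each has square $-1$. So the intersection form of $Z_{a,b}$ is odd.

**Minimality.** The fiber sum $Z_a$ is minimal by (D). Rationally blow down the $b$ disjoint symplectic spheres one at a time. At each step the remaining spheres stay symplectic, and the manifold stays minimal by (D). Hence $Z_{a,b}$ is minimal. ∎
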